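\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\PPp}{\overline{\overline{\Pi}}^{(+)}}
\newcommand{\PPn}{\overline{\overline{\Pi}}^{(-)}}
\newcommand{\Gen}[1]{\mathfrak{L}^{(#1)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{\textbf{An elementary proof of the integral equation for exponential functionals of L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
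We give a short proof of the integral equation of Kuznetsov, Pardo and Savov for the law of $I(\xi,\eta)=\int_0^\infty \exp(\xi_{t-})\,\dd\eta_t$, where $\xi$ and $\eta$ are independent L\'evy processes with finite means and $\E[\xi_1]<0$. Riemann sums separate the action of $\xi$ from that of $\eta$, and a test function of logarithmic growth then gives the equation directly. The argument uses neither the generalized Ornstein--Uhlenbeck process, nor It\^o's formula, nor Schwartz distributions, and it leaves no constants of integration to be determined. We obtain the equation for every $\eta$ with finite mean, taking into account the correction due to Behme, Lindner and Reker, and we recover its original form in all cases where that form is true.

\bigskip
\noindent{\it Keywords:} L\'evy processes, exponential functional, integral equations, perpetuities.

\medskip
\noindent{\it AMS 2020 subject classifications: 60G51.}
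\end{abstract}

\section{Introduction}

This paper is concerned with the law of the random variable
\begin{equation}\label{I}
I(\xi,\eta):=\int_0^\infty e^{\xi_{t-}}\,\dd\eta_t ,
\end{equation}
built from two independent real L\'evy processes with finite means, the mean of $\xi$ being negative.

Such exponential functionals model perpetuities \cite{Duf} and give the stationary laws of generalized Ornstein--Uhlenbeck (GOU) processes \cite{LM}. Their convergence was characterized by Erickson and Maller \cite{EM}, and the surveys \cite{BY,MS} describe many applications. Since the law of \eqref{I} can rarely be computed, it is usually studied through the equations that it satisfies.

Carmona, Petit and Yor \cite[Proposition 2.1]{CPY} found an integral equation for this law when $\eta_t=t$ and the jumps of $\xi$ have bounded variation. Kuznetsov, Pardo and Savov \cite[Theorem 1]{KPS} extended it to the present setting. Their proof has three stages. The law is identified as the stationary law of the GOU process, whose generator is computed by stochastic calculus. The theory of distributions then shows that the left-hand side of the equation has the form $(C_1\ln v+C_2)\,\dd v$. Finally, the terms of the equation are estimated one by one at infinity to show that $C_1=C_2=0$.

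Behme and Lindner \cite{BL} proved that the GOU process is a Feller process and computed its generator without moment conditions. Building on this, Behme, Lindner and Reker \cite{BLR} carried the distributional method over to killed functionals and to processes with infinite means, extensions which we do not treat here. They also discovered that the equation of \cite{KPS} needs a correction for general $\eta$, although it is valid as printed when $\eta$ is a subordinator or has no positive jumps, see \cite[Remark 5.10]{BLR}. Related equations, again obtained through Schwartz distributions, are known for L\'evy-type operators \cite{BO} and for stochastic differential equations with additive L\'evy noise \cite{KMS}.

Our objective is to prove the theorem of \cite{KPS} from first principles. Two observations take the place of the three stages above. The first is that a Riemann sum $I_\delta$ for \eqref{I} satisfies
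\[
I_\delta\stackrel{d}{=}e^{\xi_\delta}I_\delta+\eta_\delta
\]
with three \emph{independent} variables on the right. The two processes act one after the other, so we only ever need the generator of a single L\'evy process. The second is that the equation at the point $v$ is the stationarity relation for the test function $x\mapsto\ln^+(x/v)$. This function is unbounded, but after smoothing in $v$ it has bounded derivatives, both in $x$ and in $\ln x$. The generator of a L\'evy process with finite mean requires nothing more. Hence there is no differential equation to solve and there are no constants to identify.

Several ingredients are borrowed. Approximation of exponential functionals by discrete perpetuities is classical, see \cite{Duf,SS}, and letting two dynamics act in turn is the idea of Trotter's product formula \cite{Tr}. The stationarity relation in Proposition \ref{prop} is known \cite{BL,KPS}, and only our route to it is different. The use of double-integrated tails comes from \cite{KPS}, and our test function is found by inverting the substitution $f\mapsto(xf')'$ made there.

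Section \ref{sec_equation} contains the statement of the equation and its complete proof. In Section \ref{sec_applications} we deduce the form printed in \cite{KPS}, together with a necessary and sufficient condition for its validity, and we work out an example.

\section{Integral equation for the law of $I(\xi,\eta)$}\label{sec_equation}

We begin by fixing the notation. Throughout, $\xi$ and $\eta$ are independent L\'evy processes issued from zero.

\begin{assumption}\label{ass}
We have $\E[|\xi_1|]<\infty$, $\E[\xi_1]<0$ and $\E[|\eta_1|]<\infty$.
\end{assumption}

Let $X$ stand for either process and let $b_X:=\E[X_1]$. The L\'evy measure $\Pi_X$ integrates $|y|\wedge y^2$, and the L\'evy--Khintchine formula reads $\E[e^{\ii uX_t}]=e^{t\psi_X(\ii u)}$, where
\[
\psi_X(\ii u)=\ii ub_X-\frac{\sigma_X^2}{2}u^2+\int_\R\big(e^{\ii uy}-1-\ii uy\big)\Pi_X(\dd y).
\]
Apart from this formula, we take from the theory of L\'evy processes only the L\'evy--It\^o decomposition and the strong law $X_t/t\to b_X$, see \cite{Sato}. The double-integrated tails
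\[
\PPp_X(w):=\int_w^\infty\Pi_X((y,\infty))\,\dd y,\qquad
\PPn_X(w):=\int_w^\infty\Pi_X((-\infty,-y))\,\dd y,\qquad w>0,
\]
are combined into one kernel on $\R$ by setting $\kappa_X(0):=0$ and
\[
\kappa_X(w):=\PPp_X(w),\qquad \kappa_X(-w):=\PPn_X(w),\qquad w>0.
\]
We write $I=I(\xi,\eta)$ and denote its law by $m(\dd x)$. Integrals $\int_a^b$ with respect to $m$ and to the measure $A$ below are taken over open intervals.

\begin{theorem}\label{thm}
Under Assumption \ref{ass} the integral \eqref{I} converges almost surely. Define
\begin{equation}\label{A}
A(\dd w):=\frac{\sigma_\eta^2}{2}\,m(\dd w)+\left(\int_\R\kappa_\eta(w-x)\,m(\dd x)\right)\dd w .
\end{equation}
Then the following identity between measures holds on $v>0$:
\begin{equation}\label{main}
\begin{split}
&b_\xi\left(\int_v^\infty m(\dd x)\right)\dd v+\frac{\sigma_\xi^2}{2}\,v\,m(\dd v)
+\left(\int_0^\infty\kappa_\xi\Big(\ln\frac vx\Big)m(\dd x)\right)\dd v\\
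&\qquad+b_\eta\left(\int_v^\infty\frac{m(\dd x)}{x}\right)\dd v+\frac{A(\dd v)}{v}
-\left(\int_v^\infty\frac{A(\dd w)}{w^2}\right)\dd v=0 .
\end{split}
\end{equation}
Each term is a locally finite measure on $(0,\infty)$, so all the integrals are finite almost everywhere. The same equation for the pair $(\xi,-\eta)$ describes $m$ on $(-\infty,0)$.
\end{theorem}

\begin{remark}\label{rem}
The eleven terms of \cite[Theorem 1]{KPS} appear when we insert \eqref{A} into \eqref{main} and write
\begin{align}
\int_0^\infty\kappa_\xi\Big(\ln\frac vx\Big)m(\dd x)
&=\int_0^v\PPp_\xi\Big(\ln\frac vx\Big)m(\dd x)+\int_v^\infty\PPn_\xi\Big(\ln\frac xv\Big)m(\dd x),\nonumber\\
\int_\R\kappa_\eta(w-x)\,m(\dd x)
&=\int_{-\infty}^w\PPp_\eta(w-x)\,m(\dd x)+\int_w^\infty\PPn_\eta(x-w)\,m(\dd x).\label{split}
\end{align}
The only difference is that \cite{KPS} has $0$ in place of the lower limit $-\infty$ in \eqref{split}, which leaves out the upward jumps of $\eta$ from the negative half-line. The need for a correction is due to \cite{BLR}, and we claim no novelty for the statement of Theorem \ref{thm}. The two versions are compared in Corollary \ref{cor}.
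\end{remark}

The proof rests on the Riemann sums
\begin{equation}\label{Riemann}
I_\delta:=\sum_{k\ge0}e^{\xi_{k\delta}}\big(\eta_{(k+1)\delta}-\eta_{k\delta}\big),\qquad 0<\delta\le1 .
\end{equation}
We check that they converge to $I$ and recall some standard facts about the generator of a L\'evy process. We then derive the stationarity relation and insert the logarithmic test function into it.

\begin{lemma}\label{lem_sums}
Under Assumption \ref{ass}, both \eqref{I} and \eqref{Riemann} converge almost surely, and $I_\delta\to I$ in probability as $\delta\to0$.
\end{lemma}

\begin{proof}
By the L\'evy--It\^o decomposition, $\eta=M+V$, where $M$ is a centred L\'evy process with finite variance and $V$ is a linear drift plus a compound Poisson process with integrable jumps. Let $g$ be a deterministic bounded integrable function on $(0,\infty)$. Then $\int_0^tg\,\dd M$ is a martingale with second moment at most $\E[M_1^2]\,\|g\|_2^2$, and the mean of $\int_0^\infty|g|\,|\dd V|$ is a constant multiple of $\|g\|_1$. Hence $\int_0^\infty g\,\dd\eta$ converges almost surely, and
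\begin{equation}\label{bound}
\E\left[\Big|\int_0^\infty g\,\dd\eta\Big|\right]\le C_\eta\big(\|g\|_1+\|g\|_2\big).
\end{equation}

By independence we may condition on $\xi$ and treat its path as deterministic. The variables $I$ and $I_\delta$ correspond to the integrands $g(t)=e^{\xi_{t-}}$ and $g_\delta(t)=e^{\xi_{k\delta}}$, $k\delta<t\le(k+1)\delta$. By the strong law, all of these are bounded by $Ce^{b_\xi t/2}$, where $C<\infty$ depends only on the path of $\xi$. This proves the first claim. Since $g_\delta\to g$ pointwise, dominated convergence and \eqref{bound} give $\E\big[|I_\delta-I|\,\big|\,\xi\big]\to0$ almost surely, and therefore $\E[1\wedge|I_\delta-I|]\to0$.
\end{proof}

For $X\in\{\xi,\eta\}$ and $f\in C^2(\R)$ with bounded $f'$ and $f''$, we put
\begin{equation}\label{gen}
\Gen{X}f(x):=b_Xf'(x)+\frac{\sigma_X^2}{2}f''(x)+\int_\R\big(f(x+y)-f(x)-yf'(x)\big)\Pi_X(\dd y).
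\end{equation}
The function $f$ itself is allowed to be unbounded.

\begin{lemma}\label{lem_gen}
Under Assumption \ref{ass} the following statements hold.
\begin{itemize}
\item[(i)] If $f\in C_c^\infty(\R)$, then $\Gen{X}f$ is continuous and vanishes at $\pm\infty$. As $\delta\to0$, we have $\delta^{-1}\E[f(x+X_\delta)-f(x)]\to\Gen{X}f(x)$ uniformly in $x$.
\item[(ii)] If $f_n'$ and $f_n''$ are uniformly bounded, and on each bounded interval $f_n=f$ for all large $n$, then $\Gen{X}f_n\to\Gen{X}f$ pointwise and boundedly.
\item[(iii)] If $g$ is bounded and integrable, then $\int_\R|g(x+w)|\kappa_X(w)\,\dd w$ is bounded in $x$. If $f''$ is integrable, then the integral in \eqref{gen} equals $\int_\R f''(x+w)\kappa_X(w)\,\dd w$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $f(x)=\int e^{\ii ux}\hat f(u)\,\dd u$ with $\hat f$ rapidly decreasing. Applying $\Gen{X}$ multiplies $\hat f(u)$ by $\psi_X(\ii u)$, while taking the difference quotient multiplies it by $(e^{\delta\psi_X(\ii u)}-1)/\delta$. The second factor tends to the first, and its modulus is at most $|\psi_X(\ii u)|=O(1+u^2)$. The claims follow from the Riemann--Lebesgue lemma and dominated convergence.

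(ii) For $f_n$, the integrand in \eqref{gen} is bounded by $(2\|f_n'\|_\infty+\|f_n''\|_\infty)(|y|\wedge y^2)$, so dominated convergence applies.

(iii) For $g\ge0$, Tonelli's theorem gives
\[
\int_\R g(x+w)\kappa_X(w)\,\dd w=\int_\R\left(\int_0^y(y-w)g(x+w)\,\dd w\right)\Pi_X(\dd y),
\]
and the inner integral is at most $(\|g\|_1+\|g\|_\infty)(|y|\wedge y^2)$. This proves the bound and extends the identity to signed $g$. For $g=f''$ the inner integral is the Taylor remainder in \eqref{gen}.
\end{proof}

\begin{proposition}\label{prop}
Suppose that Assumption \ref{ass} holds. Let $f\in C_c^\infty(\R)$ have its support in $(0,\infty)$, and let $\phi(y):=f(e^y)$. Then
\begin{equation}\label{stat}
\int_0^\infty\Gen{\xi}\phi(\ln x)\,m(\dd x)+\int_\R\Gen{\eta}f(x)\,m(\dd x)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\Lambda(x):=\Gen{\xi}\phi(\ln x)$ for $x>0$ and $\Lambda(x):=0$ for $x\le0$. By Lemma \ref{lem_gen}(i), the functions $\Lambda$ and $\Gen{\eta}f$ are bounded and continuous on $\R$, and uniformly in $x\in\R$,
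\begin{equation}\label{unif}
\delta^{-1}\E\big[f(e^{\xi_\delta}x)-f(x)\big]\to\Lambda(x),\qquad
\delta^{-1}\E\big[f(x+\eta_\delta)-f(x)\big]\to\Gen{\eta}f(x).
\end{equation}
Separating the first term of \eqref{Riemann}, we get $I_\delta=e^{\xi_\delta}I_\delta'+\eta_\delta$, where $I'_\delta$ is the same sum formed from the increments of $\xi$ and $\eta$ after time $\delta$. The variables $I_\delta'$, $\xi_\delta$ and $\eta_\delta$ are independent, and $I'_\delta$ has the law of $I_\delta$. Thus, with $Y_\delta:=e^{\xi_\delta}I_\delta'$,
\[
0=\E\big[f(I_\delta)-f(I'_\delta)\big]
=\E\big[f(e^{\xi_\delta}I_\delta')-f(I_\delta')\big]+\E\big[f(Y_\delta+\eta_\delta)-f(Y_\delta)\big].
\]
Dividing by $\delta$ and using independence and \eqref{unif}, we find that $\E[\Lambda(I'_\delta)]+\E[\Gen{\eta}f(Y_\delta)]\to0$. By Lemma \ref{lem_sums}, both $I_\delta'$ and $Y_\delta$ converge in law to $I$, and \eqref{stat} follows.
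\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The convergence of \eqref{I} is part of Lemma \ref{lem_sums}. Fix a nonzero function $h\ge0$ in $C_c^\infty(0,\infty)$ and define
\[
H(x):=\int_0^xh(v)\,\dd v,\qquad F(x):=\int_0^xh(v)\ln\frac xv\,\dd v,\qquad \Phi(y):=F(e^y),
\]
with $F=0$ on $(-\infty,0]$. Then $F$ is smooth and vanishes near the origin, and for $x>0$, $y\in\R$,
\begin{equation}\label{der}
\Phi'(y)=H(e^y),\quad \Phi''(y)=e^yh(e^y),\quad F'(x)=\frac{H(x)}{x},\quad F''(x)=\frac{h(x)}{x}-\frac{H(x)}{x^2}.
\end{equation}
These four functions are bounded, and $\Phi''$ and $F''$ are integrable.

We first show that \eqref{stat} holds for $F$ and $\Phi$. Choose $T\in C_c^\infty(\R)$ with $T(z)=z$ on $[-1,1]$, and let $f_n:=nT(F/n)$. Since $F(x)\to\infty$ as $x\to\infty$, the function $f_n$ has compact support in $(0,\infty)$. On each bounded interval it equals $F$ for large $n$, and the derivatives
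\[
f_n'=T'(F/n)F',\qquad f_n''=T'(F/n)F''+n^{-1}T''(F/n)(F')^2
\]
are uniformly bounded. The same holds for $f_n(e^y)=nT(\Phi(y)/n)$, with $\Phi$ in place of $F$. By Lemma \ref{lem_gen}(ii), we may apply Proposition \ref{prop} to $f_n$ and let $n\to\infty$.

Now we write out \eqref{stat} for $F$ and $\Phi$. By Lemma \ref{lem_gen}(iii), its second integral equals $b_\eta\int F'\,\dd m+\int F''\,\dd A$. In the first integral, the jump term is
\[
\int_\R\Phi''(\ln x+w)\kappa_\xi(w)\,\dd w=\int_0^\infty h(v)\,\kappa_\xi\Big(\ln\frac vx\Big)\dd v .
\]
Using \eqref{der}, and taking all integrals over $(0,\infty)$, we obtain
\begin{equation}\label{tested}
\begin{split}
&b_\xi\int H(x)\,m(\dd x)+\frac{\sigma_\xi^2}{2}\int h(x)\,x\,m(\dd x)
+\iint h(v)\,\kappa_\xi\Big(\ln\frac vx\Big)\dd v\,m(\dd x)\\
&\qquad+b_\eta\int H(x)\frac{m(\dd x)}{x}+\int h(w)\frac{A(\dd w)}{w}-\int H(w)\frac{A(\dd w)}{w^2}=0 .
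\end{split}
\end{equation}
All six integrands are nonnegative and all six integrals are finite. Indeed, the first, second and fourth are integrals of bounded functions against $m$. For the other three, apply the bound in Lemma \ref{lem_gen}(iii) to $\Phi''$, $h(w)/w$ and $H(w)/w^2$.

By Tonelli's theorem, $\int H\,\dd\mu=\int h(v)\mu((v,\infty))\,\dd v$ for every $\sigma$-finite measure $\mu$ on $(0,\infty)$. The six terms of \eqref{tested} are therefore, in order, the integrals of $h$ against the six terms of \eqref{main}. As $h$ was arbitrary, those terms are locally finite measures and their sum is zero. The last assertion holds because $(\xi,-\eta)$ satisfies Assumption \ref{ass} and $I(\xi,-\eta)=-I(\xi,\eta)$.
\end{proof}

\section{Applications}\label{sec_applications}

\subsection{The original form of the equation}

By the \emph{original form} we mean the equation printed in \cite[Theorem 1]{KPS}, that is, \eqref{main} with the lower limit $-\infty$ in \eqref{split} replaced by $0$. The omitted part of \eqref{split} is
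\[
D(w):=\int_{(-\infty,0]}\PPp_\eta(w-x)\,m(\dd x),\qquad w>0 .
\]

\begin{corollary}\label{cor}
Under Assumption \ref{ass}, the original form holds if and only if $D\equiv0$. In particular, it holds when $\eta$ is a subordinator or has no positive jumps.
\end{corollary}

\begin{proof}
The function $D$ is nonincreasing and satisfies $0\le D\le\PPp_\eta$, so it tends to zero at infinity. The left-hand sides of \eqref{main} and of the original form differ by the measure with density
\[
\frac{D(v)}{v}-\int_v^\infty\frac{D(w)}{w^2}\,\dd w=\int_v^\infty\frac{D(v)-D(w)}{w^2}\,\dd w .
\]
This density vanishes if $D\equiv0$, and it is strictly positive on $(0,v_0]$ if $D(v_0)>0$. The first claim now follows from Theorem \ref{thm}. If $\eta$ has no positive jumps, then $\PPp_\eta\equiv0$. If $\eta$ is a nonzero subordinator, then $I>0$ almost surely. In both cases $D\equiv0$.
\end{proof}

In particular, the corollary covers Brownian motion with drift, which is the case used in Sections 3 and 4 of \cite{KPS}.

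\subsection{Case study: two-sided exponential jumps}

We close with an example in which every term is explicit and the correction is needed. Let $\xi_t=-t$ and let $\eta$ be the compound Poisson process with L\'evy measure $e^{-|y|}\dd y$. Then $b_\xi=-1$, $b_\eta=0$, $\kappa_\eta(w)=e^{-|w|}$ for $w\neq0$, and $\psi_\eta(\ii u)=-2u^2/(1+u^2)$. Consequently
\[
\E\big[e^{\ii uI}\big]=\exp\left(\int_0^\infty\psi_\eta(\ii ue^{-t})\,\dd t\right)=\frac1{1+u^2},
\]
so that $m(\dd x)=\frac12e^{-|x|}\dd x$ and $A(\dd w)=\frac12(1+|w|)e^{-|w|}\dd w$. Equation \eqref{main} becomes the identity
\[
-\frac{e^{-v}}{2}+\frac{(1+v)e^{-v}}{2v}-\frac{e^{-v}}{2v}=0 .
\]
Here $D(w)=e^{-w}/4>0$, so the original form fails by Corollary \ref{cor}.

\end{document}
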